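\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Image}}

\begin{document}

\title{The $2$-nilpotent real section conjecture via graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wickelgren's $2$-nilpotent real section conjecture, which recovers the connected components of the real locus of a curve from the Galois action on the maximal $2$-nilpotent quotient of its fundamental group. We replace the curve by a finite graph with an involution and map that graph to a figure eight. The obstruction to lifting a section then becomes a computation in the dihedral group of order $8$. The argument treats singular, reducible and non-proper curves, and the \'etale and topological fundamental groups, simultaneously.
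\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's section conjecture asks whether the rational points of a curve can be read off from the splittings of its fundamental exact sequence. Over $\R$, one can hope to recover only the connected components of the real locus. Wickelgren \cite{W} showed that a very small quotient of the fundamental group is enough for this. We give an elementary proof of her theorem.

As in \cite{W}, a \emph{curve} over $\R$ is a finite type $\R$-scheme of pure dimension $1$. It is \emph{based} if it comes with a real base point, which may be tangential in the sense of \cite[\S 15]{Deligne}. Write $G_\R=\Gal(\C/\R)=\{1,\tau\}$. A based, geometrically connected curve $X$ has an exact sequence
\begin{equation}\label{hes}
1\to\pi\to\pi_1(X)\to G_\R\to 1 ,
\end{equation}
which we read in either of two ways. In the \emph{\'etale setting}, $\pi$ and $\pi_1(X)$ are the \'etale fundamental groups of $X_\C$ and $X$. In the \emph{topological setting}, they are the fundamental group of $X(\C)$ and the orbifold fundamental group of $X(\C)/G_\R$. A real point $x$ gives a section $\kappa(x)$ of \eqref{hes}, well defined up to conjugation by $\pi$, and its class depends only on the component of $X(\R)$ containing $x$.

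Put $[\pi]_1=\pi$ and $[\pi]_{n+1}=[[\pi]_n,\pi]$, taking closures in the \'etale setting. Dividing \eqref{hes} by $[\pi]_n$ gives
\begin{equation}\label{hesn}
1\to\pi/[\pi]_n\to\pi_1(X)/[\pi]_n\to G_\R\to 1 .
\end{equation}
Let $\kappa^{\ab}(x)$ be the conjugacy class of sections of \eqref{hesn} for $n=2$ induced by $\kappa(x)$.

\begin{theorem}[{Wickelgren \cite[Theorem 1.1]{W}}]\label{main}
Suppose that $X$ is a based, geometrically connected curve over $\R$, and that every irreducible component of its normalization has a real point. In both settings, the natural map $\kappa^{\ab}$ is injective on $\pi_0(X(\R))$, and its image consists exactly of the conjugacy classes of sections of \eqref{hesn} for $n=2$ that lift to sections for $n=3$.
\end{theorem}

The proof in \cite{W} has two halves. The first shows that the components of $X(\R)$ not containing the base point give a basis of $\rH^1(G_\R,\pi/[\pi]_2)$. It passes to the normalization with a spectral sequence, and then uses generalized Jacobians, symmetric powers and results of Gross and Harris \cite{GH}. The second half studies Ellenberg's obstruction to lifting, which takes values in $\rH^2(G_\R,[\pi]_2/[\pi]_3)$. By a formula of Zarkhin this obstruction is quadratic, and two injectivity lemmas control its bilinear form.

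Our proof needs none of these tools. We first replace $X(\C)$ by a finite graph with an involution (Proposition \ref{graph}). On a graph, a calculation with $1$-chains shows that every section for $n=2$ is a sum of classes of real points (Proposition \ref{span}). Equivariant maps out of a graph can be defined one edge at a time, so we can map to a figure eight and send the real components to whichever fixed points we like. This produces homomorphisms from $\pi$ to the dihedral group of order $8$ (Proposition \ref{dihedral}). They distinguish the components, and they send a sum involving two or more components to an element of order $4$, which prevents it from lifting. Beyond elementary topology, we use the Riemann--Roch theorem to find one rational function on each irreducible component, and the Riemann existence theorem to compare the two settings.

\medskip
\noindent\textbf{Relation to other work:} The outline of writing a section as a sum of real points and then excluding sums with several terms is Wickelgren's, and she credits Ellenberg with guessing the smooth proper case. The figure eight and its Heisenberg group appear in \cite[\S 5]{W}, in the example of $\proj^1-\{0,1,\infty\}$. What we add is a direct way to pull that example back to every curve. That complex conjugation reverses orientation is used here for the same purpose as in \cite[Lemma 3.4]{W}, namely to make the surface relation harmless. P\'al \cite{Pal2} proved an analogue of Theorem \ref{main} for holomorphic involutions by a method close to hers.

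For the real section conjecture with the full group $\pi$, which we do not use, see Mochizuki \cite{Mochizuki}, Stix \cite[Appendix A]{Stix}, P\'al \cite{Pal1}, and Bresciani and Vistoli \cite{BV}. Harpaz \cite{Harpaz} studied sections for finite group actions on graphs, with applications to singular curves. Recognizing real structure through involutions in a $2$-nilpotent Galois group goes back to the work of Min\'a\v{c} and Spira on orderings of fields \cite{MS}. The cell decomposition in Section \ref{secgraph} is the one familiar from dessins d'enfants, and Proposition \ref{span} is a simple instance of Smith theory.

\section{Graph approximation}\label{secgraph}

From now on $X$ satisfies the hypotheses of Theorem \ref{main}. We may assume that $X$ is reduced, since this changes neither $X(\C)$ nor \eqref{hes}. By a \emph{$G_\R$-graph} we mean a finite graph with an action of $G_\R$ such that $\tau$ either fixes an edge pointwise or moves it to a different edge.

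\begin{proposition}\label{graph}
There are a connected $G_\R$-graph $Y$ and an equivariant map $i\colon Y\to X(\C)$ with the following properties.
\begin{enumerate}
\item[(a)] Every component of $X(\R)$ contains the image of a fixed vertex.
\item[(b)] The map $\pi_1(Y)\to\pi_1(X(\C))$ is onto. Its kernel is normally generated by loops $\ell$ such that, in $Y$, the loop $\ell$ is null-homologous and $\tau\ell$ is freely homotopic to $\ell^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume here that $X$ is separated. Appendix \ref{app} gives the small change needed otherwise.

Let $\tilde X$ be the normalization, so that $X(\C)$ is obtained from $\tilde X(\C)$ by identifying finitely many points. Choose a finite $\tau$-stable set $S\subset\tilde X(\C)$ which contains these points and whose image meets every component of $X(\R)$.

Let $Z$ be a component of $\tilde X$, with smooth compactification $\overline Z$. If $Z$ is not proper, put $\Sigma=\overline Z-Z$. If $Z$ is proper, choose $p_Z\in Z(\R)-S$ and put $\Sigma=\{p_Z\}$. Such a point exists because $Z(\R)$ is a non-empty $1$-manifold. By Riemann--Roch there is a finite morphism $f\colon\overline Z\to\proj^1_\R$ whose set of poles is $\Sigma$.

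Choose a conjugation-stable finite tree $T\subset\C$, made of a real segment and vertical segments, whose vertices include the finite critical values of $f$ and the values of $f$ on $S\cap Z(\C)$. Then $f^{-1}(T)$ is a $G_\R$-graph. The complement $\proj^1(\C)-T$ is an open disc, over which $f$ is branched at most at $\infty$. Hence $\overline Z(\C)$ is a cell complex with $1$-skeleton $f^{-1}(T)$ and one $2$-cell centered at each point of $\Sigma(\C)$. In particular, $\overline Z(\C)-\Sigma(\C)$ deformation retracts onto $f^{-1}(T)$.

Let $Y\subset X(\C)$ be the union of the images of these graphs. It is a $G_\R$-graph, and (a) holds by the choice of $S$. Let $X^\circ$ be $X(\C)$ with the smooth points $p_Z$ removed. The deformations above fix $S$, so they descend to a deformation retraction of the connected space $X^\circ$ onto $Y$. The inclusion $Y\subset X^\circ$ is therefore both equivariant and a homotopy equivalence, and it suffices to check (b) for $X^\circ$.

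By van Kampen's theorem, $\pi_1(X^\circ)\to\pi_1(X(\C))$ is onto, with kernel normally generated by small circles around the points $p_Z$. Since $p_Z$ is real, $\tau$ reverses the circle around it. This circle is also null-homologous in $X^\circ$, because it bounds the complement of a disc in the closed oriented surface $Z(\C)$.
\end{proof}

\section{Abelian approximation}\label{secab}

We describe $\kappa^{\ab}$ on the graph $Y$ and show that its values span.

A path between two base points of $X_\C$, tangential or not, identifies the corresponding sequences \eqref{hes} and the corresponding maps $\kappa$. We may therefore take the base point to be the image of a fixed vertex $b$ of $Y$. We use the same letter for a vertex and for its image in $X(\C)$. Now $\pi_1(X)=\pi\rtimes G_\R$. In the \'etale setting, the Riemann existence theorem \cite[XII, Cor.~5.2]{SGA1} identifies $\pi$ with the profinite completion of $\pi_1(X(\C),b)$, compatibly with $\tau$ and $\kappa$.

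A section of \eqref{hesn} is given by $\tau\mapsto g\tau$, where $g\in\pi/[\pi]_n$ satisfies $g\,\tau(g)=1$. For $n=2$ we write $\pi^{\ab}=\pi/[\pi]_2$ additively. The conjugacy classes of sections then form the group
\[
\rH^1(G_\R,\pi^{\ab})=\Ker(1+\tau)/\Image(1-\tau),
\]
which is killed by $2$. If $\gamma$ is any path from $b$ to a real point $x$, then $\kappa(x)$ is given by the loop that goes out along $\gamma$ and returns along $\tau\gamma$. Thus
\begin{equation}\label{kab}
\kappa^{\ab}(x)=[\gamma-\tau\gamma],\qquad \kappa^{\ab}(b)=0 .
\end{equation}

\begin{proposition}\label{span}
Every element of $\rH^1(G_\R,\pi^{\ab})$ has the form $\sum_{C\in I}\kappa^{\ab}(C)$, where $I$ is a set of components of $X(\R)$ that do not contain $b$.
\end{proposition}

\begin{proof}
Let $R=\Z$ in the topological setting and $R=\widehat\Z$ in the \'etale setting. By Proposition \ref{graph}(b), $i$ is an isomorphism on $\rH_1$. So $\pi^{\ab}$ is the group of $1$-cycles on $Y$ with coefficients in $R$. Orient the edges of $Y$ compatibly with $\tau$.

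Let $z$ be a cycle with $\tau z=-z$. Conjugate edges have opposite coefficients in $z$, and fixed edges have coefficient $0$ because $R$ has no $2$-torsion. Hence $z=c-\tau c$ for some $1$-chain $c$. Write $\partial c=\sum_v m_v v$. Then $\sum_v m_v=0$, and $m_{\tau v}=m_v$ because $\partial z=0$.

For each vertex $v$ choose an edge path $\gamma_v$ from $b$ to $v$, with $\gamma_{\tau v}=\tau\gamma_v$ whenever $\tau v\neq v$. Then $c'=c-\sum_v m_v\gamma_v$ is a cycle, and
\[
z=(1-\tau)c'+\sum_v m_v(\gamma_v-\tau\gamma_v).
\]
The terms of the sum belonging to a pair $v\neq\tau v$ cancel. By \eqref{kab}, we get $[z]=\sum_{v=\tau v}m_v\,\kappa^{\ab}(v)$. It remains to group the fixed vertices by component, discard the component of $b$, and read the coefficients in $R/2R=\Z/2$.
\end{proof}

\section{$2$-nilpotent obstruction}\label{secnil}

For a commutative ring $\Lambda$, let $N(\Lambda)$ be the Heisenberg group, that is, $\Lambda^3$ with the product
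\[
(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+uv').
\]
Its commutators have the form $(0,0,w)$ and are central, so $[N(\Lambda)]_3=1$. The group $N(\Z/2)$ is dihedral of order $8$, and in it
\begin{equation}\label{square}
(1,1,w)^2=(0,0,1)\neq(0,0,0).
\end{equation}

Suppose that $\phi=(\phi_1,\phi_2,\phi_3)\colon\pi\to N(\Z/2)$ is a homomorphism, continuous in the \'etale setting, with $\phi\circ\tau=\phi$. Then $\phi_1$ and $\phi_2$ are $\tau$-invariant homomorphisms to $\Z/2$. They induce homomorphisms $\rH^1(G_\R,\pi^{\ab})\to\Z/2$, for which we keep the same names.

\begin{proposition}\label{dihedral}
Let $A_1$ and $A_2$ be disjoint subsets of $X(\R)-\{b\}$, each a possibly empty union of components of $X(\R)$. There is a homomorphism $\phi$ as above such that, for $j=1,2$ and $x\in X(\R)$,
\[
\phi_j(\kappa^{\ab}(x))=1\iff x\in A_j .
\]
\end{proposition}

\begin{proof}
Let $B$ be the figure eight formed by two copies of the unit circle in $\C$ joined at $1$, with $\tau$ acting by complex conjugation. It has three fixed points: the junction $o$, and the point $a_j=-1$ of the $j$th circle for $j=1,2$. The group $\pi_1(B,o)$ is free on the two circles $t_1,t_2$, and $\tau t_j=t_j^{-1}$.

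Define an equivariant map $h\colon Y\to B$ as follows. Send the fixed vertices and fixed edges lying over $A_j$ to $a_j$. Send all other fixed edges, and all other vertices, to $o$. The remaining edges come in pairs $\{e,\tau e\}$. Send $e$ along any path joining the images of its ends, and send $\tau e$ along the conjugate path.

Let $\tau$ act on $N(\Z)$ by the automorphism $(u,v,w)\mapsto(-u,-v,w)$. The homomorphism $\pi_1(B,o)\to N(\Z)$ with $t_1\mapsto(1,0,0)$ and $t_2\mapsto(0,1,0)$ is equivariant. Composing it with $h_*$ gives an equivariant homomorphism
\[
\psi\colon\pi_1(Y,b)\to N(\Z).
\]
Let $\ell$ be one of the loops of Proposition \ref{graph}(b). Since $\ell$ is null-homologous, $\psi(\ell)=(0,0,w)$ for some $w\in\Z$. This element is central and fixed by $\tau$. As $\tau\ell$ is conjugate to $\ell^{-1}$, we get $w=-w$, so $w=0$. Therefore $\psi$ factors through $\pi_1(X(\C),b)$.

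Let $\phi$ be the reduction of $\psi$ modulo $2$. Its target is finite, so it extends to the profinite completion. Since $\tau$ acts trivially on $N(\Z/2)$, we have $\phi\circ\tau=\phi$.

To evaluate $\phi_j(\kappa^{\ab}(x))$, we may assume by Proposition \ref{graph}(a) that $x$ is a fixed vertex of $Y$. By \eqref{kab}, the value is the coefficient of $t_j$, modulo $2$, in the cycle $\gamma-\tau\gamma$ on $B$, where $\gamma$ is a path from $o$ to $h(x)$. The choice of $\gamma$ does not matter, as $1-\tau$ is multiplication by $2$ on $\rH_1(B)$. If $h(x)=o$, the constant path gives the cycle $0$. If $h(x)=a_k$, the upper half of the $k$th circle gives the cycle $t_k$. So the value is $1$ exactly when $h(x)=a_j$, that is, when $x\in A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C\neq C'$ be components of $X(\R)$, labelled so that $b\notin C$. Apply Proposition \ref{dihedral} with $A_1=C$ and $A_2=\emptyset$. Then $\phi_1$ is $1$ on $\kappa^{\ab}(C)$ and $0$ on $\kappa^{\ab}(C')$. Hence $\kappa^{\ab}$ is injective.

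Each $\kappa^{\ab}(x)$ lifts, since it comes from a section of \eqref{hes}. Conversely, suppose that $\xi\in\rH^1(G_\R,\pi^{\ab})$ lifts. Then $\xi$ is represented by some $g\in\pi$ with $g\,\tau(g)\in[\pi]_3$. Write $\xi=\sum_{C\in I}\kappa^{\ab}(C)$ as in Proposition \ref{span}. Suppose that $I$ contains two distinct components, and apply Proposition \ref{dihedral} with these as $A_1$ and $A_2$. Then $\phi_1(\xi)=\phi_2(\xi)=1$, so $\phi(g)=(1,1,w)$ for some $w$. By \eqref{square},
\[
\phi(g\,\tau(g))=\phi(g)^2=(0,0,1).
\]
This is impossible, because $\phi$ kills $[\pi]_3$. So either $I$ is empty and $\xi=\kappa^{\ab}(b)$, or $I=\{C\}$ and $\xi=\kappa^{\ab}(C)$.
\end{proof}

\begin{remark}
The proof gives slightly more. First, for separated $X$ with $X(\R)\neq\emptyset$, real points were needed only on the proper components of the normalization. Second, $N(\Z/2)$ has exponent $4$, so $\phi$ factors through the finite group $\pi/\pi^4[\pi]_3$, where $\pi^m$ is the (closed) subgroup generated by the $m$th powers. Thus $\xi$ comes from a real point as soon as its image in $\rH^1(G_\R,\pi/\pi^2)$ lifts to $\rH^1(G_\R,\pi/\pi^4[\pi]_3)$.
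\end{remark}

\appendix
\section{Non-separated curves}\label{app}

The definition of a curve in \cite{W} does not mention separatedness, so we extend Proposition \ref{graph} to non-separated $X$. Sections \ref{secab} and \ref{secnil} then apply unchanged.

The canonical map from $\tilde X$ to its smooth projective model is a local isomorphism, and only finitely many of its fibers contain more than one closed point. Deleting all but one closed point from each of these fibers leaves a separated open subscheme $X'\subset\tilde X$, whose components still have real points.

Build a space $K$ with an equivariant map to $X(\C)$ as follows. In $X'(\C)$, identify points that have the same image in $X(\C)$. Add a vertex for each point of $X(\C)$ that is missed. Finally, for each deleted point $q\in\tilde X(\C)$, attach an edge from the point representing the image of $q$ to a point $q'\in X'(\C)$ near $q$, and map this edge to a radius of a small disc about $q$. Choose the radii compatibly with $\tau$, so that they are real when $q$ is real. The fixed locus of $K$ maps onto $X(\R)$.

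The map $K\to X(\C)$ is an isomorphism on $\pi_1$. Indeed, start from a smooth, separated, dense open subscheme of $X$ and restore the other complex points one at a time. Each has a neighborhood that is a wedge of discs, one for each branch. By van Kampen's theorem, restoring it has the same effect on the fundamental groupoid as attaching a cone on the boundary circles of these discs. The space $K$ has the same description, except that the disc about each deleted point $q$ is replaced by a radius. This omits one $2$-cell, attached along a small circle around $q$. That circle already bounds a disc in $X'(\C)$, centered at the point retained in the fiber of $q$, so the $2$-cell does not affect $\pi_1$.

Now run the proof of Proposition \ref{graph} with $X'$ and $K$ in place of $\tilde X$ and $X(\C)$. Include in $S$ the points $q'$ and all other points of $X'(\C)$ at which something was glued, and add the new vertices and edges to $Y$. The composite $Y\subset K\to X(\C)$ satisfies (a) and (b).

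\end{document}
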